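\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}

\begin{document}

\title{Space-time functions of nonlinear growth processes with arbitrary dynamical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local scale invariance yields the two-time response and correlation functions of linear growth equations. We prove that the same scaling functions govern nonlinear lattice growth equations with a strongly monotone current, including nonlinear Mullins-Herring equations with $z=4$. The result holds for every dynamical exponent $z>0$, in every dimension, and for white or long-range correlated noise. The nonlinearity need not be weak and need not derive from a potential. For an initially flat interface the two-time functions converge pointwise, with power-law error bounds, and the coarse-grained height follows a linear equation driven by the same noise. The proof uses translation invariance in place of the maximum principle, which fails for $z>2$.
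\end{abstract}

\maketitle

\section{Introduction}

An interface that grows by random deposition and relaxes by transport along the surface is commonly described by
\begin{equation}\label{lin}
\partial_t h=-\nu(-\nabla^2)^{z/2}h+\eta .
\end{equation}
The choices $z=2$ and $z=4$ give the Edwards-Wilkinson (EW) and Mullins-Herring (MH) equations. Real surface currents depend nonlinearly on the slope or curvature, and on the lattice scale these quantities are not small. One therefore wants to know which predictions of Eq.~(\ref{lin}) survive the nonlinearity.

Among the most detailed predictions are the two-time functions. R\"othlein, Baumann and Pleimling \cite{RBP} derived them for $z=2,4$ and $d=1,2$ from local scale invariance (LSI) \cite{Hen02,PH04}. In their approach the symmetries of the noiseless equation fix the response, and Wick's theorem then gives the correlation. Both steps use linearity. Later work treated conserved noise and the conserved spherical model \cite{BH07}, higher dimensions \cite{SH14} and the value $z=1$ \cite{Hen16}; see also \cite{HP10}. The growth equations with $z\neq2$ solved in these works remain linear.

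Rigorous results on nonlinear equations mostly concern $z=2$. For convex gradient interfaces one knows the hydrodynamic limit \cite{FS97,CDS,AD} and the Gaussian fluctuations in equilibrium \cite{NS97,GOS01}. Convergence rates are known for Green functions of second-order equations in random media \cite{CF,PWX}. At fourth order, Savu \cite{Savu} obtained a hydrodynamic limit. Thoma \cite{Thoma} proved the static scaling limit for the energy $\sum V(\Delta h)$, and identified the lack of De Giorgi-Nash-Moser theory as a major obstacle. We know of no derivation of the ageing functions of a nonlinear growth equation in the MH class.

Here we give one for a class of equations containing every $z>0$. We follow \cite{NS97,GOS01} in reducing fluctuations to the homogenization of the linearized equation. The main new step is to obtain pointwise estimates without positivity of the response and without knowledge of the steady-state measure.

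Section II defines the equations and Section III states the results. Section IV bounds the decay of the response, Section V constructs the effective stiffness, and Section VI completes the proof. Section VII concludes. Three technical estimates are proved in the Appendices.

\section{Growth equations, noise and space-time quantities}

The substrate is $\mathbb Z^d$, with lattice Laplacian $\Delta$. We write $\int_k=(2\pi)^{-d}\int_{[-\pi,\pi]^d}d^dk$ and identify a convolution operator with its Fourier symbol. The sign $\lesssim$ hides constants that depend only on the model and on the parameter $\varepsilon$ introduced below. The letter $\gamma$ denotes a small positive exponent, which may decrease from one estimate to the next.

We study
\begin{equation}\label{model}
\partial_t h=-A^*F(Ah)+\eta,\qquad h(x,0)=0,
\end{equation}
under three hypotheses.

(H1) $A$ is a convolution operator from real scalar fields to $\mathbb R^n$-valued fields, with adjoint $A^*$. Its symbol is smooth for $k\ne0$ and satisfies
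\[
|A(k)|\gtrsim|k|^{z/2},\qquad |\partial^jA(k)|\lesssim|k|^{z/2-|j|}
\]
for every multi-index $j$. Its kernel is then summable, and both $A$ and $A^*$ annihilate constants.

(H2) The function $F:\mathbb R^n\to\mathbb R^n$ has a Lipschitz continuous Jacobian $F'$, with
\[
v\cdot F'(u)v\ge c_-|v|^2,\qquad |F'(u)|\le c_+ .
\]
The constants $0<c_-\le c_+$ are arbitrary, and $F'$ need not be symmetric.

(H3) The noise is $\eta=q\dot W$, where the $W(y,\cdot)$ are independent two-sided Brownian motions. The symbol $q(k)$ is real, even and $C^1$ for $k\neq0$, with
\[
|q(k)|\lesssim|k|^{-\rho},\qquad|\nabla q(k)|\lesssim|k|^{-\rho-1},\qquad -z/2<\rho<d/2 .
\]
We put $Q=q^2$. White noise has $Q=2D$. The range $0<\rho<d/2$ corresponds to the correlated noise of \cite{RBP}.

Picard iteration gives a unique solution with locally bounded second moments. It is homogeneous in space, so that $\av h=0$. The correlation function is $C(x-y,t,s)=\av{h(x,t)h(y,s)}$.

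If a source $j$ is added to Eq.~(\ref{model}), the response in a given noise history is $G(x,t;y,s)=\delta h(x,t)/\delta j(y,s)$ at $j=0$. As an operator it satisfies
\begin{equation}\label{G}
\partial_tG(t,s)=-A^*S(t)A\,G(t,s),\qquad G(s,s)=1,\qquad S=F'(Ah).
\end{equation}
The response function is $R(x-y,t,s)=\av{G(x,t;y,s)}$.

The derivative of $h(x,t)$ with respect to $\dot W(y,s)$ is $(G(t,s)q)(x,y)$. The Clark-Ocone formula \cite{Nua} represents a centered functional of the noise as the It\^o integral of its conditionally averaged derivative. Here it reads
\begin{equation}\label{CO}
h(x,t)=\sum_y\int_0^t\av{(G(t,s)q)(x,y)}_s\,dW(y,s),
\end{equation}
where $\av{\cdot}_s$ is the average conditioned on the noise up to time $s$.

\section{Response and correlation functions: results}

For a constant matrix $\bar S$, let $\bar h$ solve Eq.~(\ref{model}) with $F(u)$ replaced by $\bar Su$, and with the same noise. Bars denote the quantities of this linear equation. In particular
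\[
\bar R(r,t,s)=\int_ke^{ik\cdot r-(t-s)\omega(k)},\qquad \omega(k)=A(k)^*\bar SA(k).
\]
We define the growth exponent $\beta$ by $2\beta=1-(d-2\rho)/z$.

\medskip\noindent{\bf Theorem.} {\it Assume (H1)--(H3). There are a real matrix $\bar S$ with $v\cdot\bar Sv\ge c_-|v|^2$ and an exponent $\gamma>0$ such that the following statements hold for every fixed $\varepsilon\in(0,1)$ and all $t\ge1$.

(i) For $0\le s\le(1-\varepsilon)t$ and all $x,y$,
\[
\av{|G(x,t;y,s)-\bar R(x-y,t,s)|}\lesssim t^{-d/z-\gamma}.
\]
In particular, $|R-\bar R|$ obeys the same bound.

(ii) If $\rho\ge0$, then for $0\le s\le(1-\varepsilon)t$ and all $r$,
\[
|C(r,t,s)-\bar C(r,t,s)|\lesssim s\,t^{2\beta-1-\gamma}.
\]

(iii) Let $f$ have finite support, $|\hat f(k)|\le1$ and $\sum_xf(x)^2\le\varepsilon^{-1}t^{-d/z}$. Then
\[
\Big\langle\Big|\sum_xf(x)\,[h(x,t)-\bar h(x,t)]\Big|^2\Big\rangle\lesssim t^{2\beta-\gamma}.
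\]

(iv) If $\rho\ge0$ and $\beta>0$, then $\av{|h(x,t)-\bar h(x,t)|^2}\lesssim t^{2\beta-\gamma}$.}
\medskip

Each error is smaller by a power of $t$ than the natural size of the quantity. Statement (i) also shows that the response is self-averaging. Statement (iii) applies to averages over boxes of side $t^{1/z}$, whose joint fluctuations are therefore asymptotically Gaussian. For $\rho\ge0$ and $\beta>0$, statement (iv) extends the comparison of $C$ with $\bar C$ to equal times, and hence to the width.

\subsection{Scaling functions for arbitrary $z$}

Suppose that $\omega(k)\simeq\nu|k|^z$ and $Q(k)\simeq2D|k|^{-2\rho}$ as $k\to0$. The first condition holds automatically, with $\nu=\bar S$, for $A=(-\Delta)^{z/4}$. Let $t\to\infty$ with $s/t<1$ and $r/t^{1/z}$ fixed. The theorem and dominated convergence give
\begin{align}
R(r,t,s)&\simeq\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\,e^{ik\cdot r-\nu|k|^z(t-s)},\label{Rsc}\\
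C(r,t,s)&\simeq\frac D\nu\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\,\frac{e^{ik\cdot r}}{|k|^{z+2\rho}}\Big[e^{-\nu|k|^z(t-s)}-e^{-\nu|k|^z(t+s)}\Big],\label{Csc}
\end{align}
the second for $\rho\geq0$. For $z=2,4$ and $d=1,2$ these are the EW and MH scaling functions derived in \cite{RBP}.

The Fourier transform of Eq.~(\ref{Rsc}) is the unique continuous solution of
\[
\big[\nabla_k+\nu z(t-s)|k|^{z-2}k\big]\hat R=0,\qquad\hat R(k=0)=1 .
\]
These two conditions express generalized Galilei covariance and conservation of mass. The covariance thus emerges at large scales without being assumed for Eq.~(\ref{model}).

The autocorrelation is proportional to $(t+s)^{2\beta}-(t-s)^{2\beta}$, or to $\ln[(t+s)/(t-s)]$ when $\beta=0$. In the notation of \cite{RBP}, the ageing exponents are
\[
a=d/z-1,\qquad b=-2\beta,\qquad\lambda_R=d,\qquad\lambda_C=d-2\rho .
\]
Since (i) and (ii) are uniform in $s$, the last two exponents also describe the decay at any fixed waiting time $s>0$.

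\subsection{$z=4$: Nonlinear Mullins-Herring equations}

The choice $A=-\Delta$ gives
\[
\partial_th=-\Delta F(\Delta h)+\eta
\]
after replacing $F(u)$ by $-F(-u)$. Here the chemical potential is a nonlinear function of the curvature. For white or correlated noise, (i)--(iii) hold in every dimension, and (iv) holds for $d<4+2\rho$.

The current may instead depend nonlinearly on the gradient of the chemical potential:
\[
\partial_th=-\nabla^*F\big(\nabla(-\Delta)h\big)+\eta .
\]
Then $\tilde h=(-\Delta)^{1/2}h$ solves Eq.~(\ref{model}) with $A=\nabla(-\Delta)^{1/2}$ and with $\rho$ lowered by one. For white or correlated noise, (i) and (iii) therefore apply to $\tilde h$. The averaged responses of $h$ and $\tilde h$ are convolutions intertwined by $(-\Delta)^{1/2}$, so they coincide. The bound on $|R-\bar R|$ thus holds for $h$ itself.

\section{Decay of the response from translation invariance}

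We write $\|f\|=\av{|f|^2}^{1/2}$ and $\|f\|_l=\av{|f|^l}^{1/l}$ for random variables, and $|g|_2$ for the $\ell^2$ norm of a lattice function.

Shifting the noise by $x$ defines a unitary operator $e^{iP\cdot x}$ on random variables. A homogeneous random field satisfies $f(x)=e^{iP\cdot x}f(0)$, and we identify it with $f(0)$. The operator $A$ then acts as $A(P)$.

For a translation-covariant random kernel $X$, set
\[
\hs X^2=\Big\langle\sum_y|X(0,y)|^2\Big\rangle=\Big\langle\sum_x|X(x,0)|^2\Big\rangle .
\]
Multiplication on either side by a covariant contraction of $\ell^2$ does not increase this norm. The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\av{|(X_1X_2)(x,y)|}\le\hs{X_1}\hs{X_2}.
\end{equation}

Consider the response to a plane wave, $\psi_k(t,s)=\sum_yG(0,t;y,s)e^{ik\cdot y}$. By Eq.~(\ref{G}),
\begin{equation}\label{psi}
\partial_t\psi_k=-A_k^*S(t)A_k\psi_k,\qquad\psi_k(s,s)=1,\qquad A_k=A(k+P).
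\end{equation}
Hypothesis (H2) gives $\partial_t\|\psi_k\|^2\le-2c_-\|A_k\psi_k\|^2$. Hence
\begin{equation}\label{one}
\|\psi_k(t,s)\|\le1\qquad\text{for all }k .
\end{equation}

Now fix $t$. For $f\in\ell^2$, the function $g(s)=G(t,s)^Tf$ solves $\partial_sg=A^*S^TAg$, so that
\begin{equation}\label{energy}
\partial_s|g|_2^2\ge2c_-|Ag|_2^2 .
\end{equation}
Thus $G$ is a contraction of $\ell^2$, and $\int_0^t|Ag|_2^2\,ds\lesssim|f|_2^2$.

Take $f=\delta_0$ and put $N(s)=\hs{G(t,s)}^2$. Parseval's identity gives
\[
N=\int_k\|\psi_k\|^2,\qquad\av{|Ag|_2^2}=\int_k|A(k)|^2\|\psi_k\|^2 .
\]
By Eq.~(\ref{one}), at least half of $N$ comes from $|k|\ge cN^{1/d}$, for a small constant $c>0$. Therefore $\partial_sN\gtrsim N^{1+z/d}$. Integrating from $N(t)=1$ we find
\begin{equation}\label{nash}
\hs{G(t,s)}^2\lesssim(1+t-s)^{-d/z}.
\end{equation}

This is Nash's Fourier argument \cite{Nash}, with Eq.~(\ref{one}) replacing the $\ell^1$ bound that comes from the maximum principle. Related averaged bounds for second-order equations were derived from stationarity in \cite{CN00,CGO}.

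\section{The steady state and the effective stiffness}

Rescaling time by $c_+^2/c_-$ divides $F$ by this factor. We may therefore assume that $B(u)=u-F(u)$ satisfies $|B'|\le\theta<1$. The matrix $\bar S$ is scaled back at the end.

Let $e^{i\Sigma t}$ shift the noise in time. It extends each random variable to a stationary process, on which $\partial_t$ acts as $i\Sigma$. Define
\[
\Gamma=\Gamma(P,\Sigma),\qquad\Gamma(p,\sigma)=\frac{A(p)A(p)^*}{i\sigma+|A(p)|^2},\qquad\Gamma(0,\sigma)=0 .
\]
This operator has norm at most one, and its output has zero mean. For $F(u)=u$, the steady state of $Ah$ is the Gaussian variable
\[
u_0=\int_{-\infty}^0Ae^{tA^*A}q\,dW(t).
\]
Its variance $\frac12\int_kQ$ is finite because $\rho<d/2$.

By the contraction principle, the equations
\begin{equation}\label{fix}
u=u_0+\Gamma B(u),\qquad\Xi=I+\Gamma\big[B'(u)\,\Xi\big]
\end{equation}
have unique square-integrable solutions. The vector $u$ is the steady state of $Ah$, and the matrix $\Xi$ describes its linear response to a uniform background. We define
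\begin{equation}\label{Sbar}
S_*=F'(u),\qquad J=S_*\Xi,\qquad\bar S=\av J .
\end{equation}

For $0<\delta\le1$, let $\Pi$ be the spectral projection on $|P|>\delta$, and write $f^<=f-\av f-\Pi f$. Appendices A--C prove the two estimates that we need:
\begin{align}
\|f^<\|&\lesssim\delta^\gamma\qquad\text{for }f=u,\ F(u),\ \Xi,\ J,\label{low}\\
\int_0^T\|[S(t)-S_*(t)]\,\Xi(t)\|^2\,dt&\lesssim T^{1-\gamma}\qquad\text{for }T\ge1.\label{relax}
\end{align}
The first says that the steady state has little weight at long wavelengths. The second says that the flat initial state is forgotten.

Introduce the row vector $\chi=(i\Sigma+A^*A)^{-1}A^*\Pi[B'(u)\Xi]$. Since $B'(u)\Xi=\Xi-J$, Eq.~(\ref{fix}) gives
\begin{equation}\label{chi}
A\chi=\Pi\Xi,\qquad\partial_t\chi=-A^*\Pi J,\qquad\|\chi\|\lesssim\delta^{-z/2}.
\end{equation}

To see that $\bar S$ is positive, take a real vector $v$ and put $Y=(\Xi-I)v$. By stationarity,
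\[
\av{\Pi Y\cdot Jv}=-\av{(\chi v)\,\partial_t(\chi v)}=0 .
\]
As $\delta\to0$ we have $\Pi Y\to Y$. Since $\av Y=0$, it follows that
\[
v\cdot\bar Sv=\av{(v+Y)\cdot S_*(v+Y)}\ge c_-|v|^2 .
\]
In particular ${\rm Re}\,\omega(k)\gtrsim|k|^z$.

For linear equations the response does not depend on the noise \cite{RBP}. Here its scaling form keeps this property, but the constant $\nu$ does not. Take $A=-\Delta$, $Q=2D$ and $F(u)=u+\kappa\sin u$ with small $\kappa$. Equation~(\ref{fix}) gives $\|u-u_0\|=O(\kappa)$, $\|\Xi-1\|=O(\kappa)$ and $\av\Xi=1$. Hence
\[
\nu=1+\kappa\av{\cos u_0}+O(\kappa^2)=1+\kappa e^{-D/2}+O(\kappa^2),
\]
whereas linearizing the noiseless equation would give $1+\kappa$.

\section{Determination of response and correlation functions}

\subsection{Response to a plane wave}

Put $\bar\psi_k(t,s)=e^{-(t-s)\omega(k)}$. We show that, for $0\le s\le t\le T$ and $T\ge1$,
\begin{equation}\label{wave}
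\|\psi_k(t,s)-\bar\psi_k(t,s)\|^2\lesssim|k|^\gamma+|k|^zT^{1-\gamma}.
\end{equation}
By Eq.~(\ref{one}) we may assume $0<|k|\le1/4$.

Set $\mu=\min(1,z/2)$ and $\delta=|k|^{\mu/z}$, so that $\delta\ge2|k|$. By (H1), the operator $A_k-A_0$ has norm $\lesssim|k|^\mu$. We compare $\psi_k$ with the two-scale approximation
\[
\phi=\bar\psi_k\,[1+\chi(t)A(k)].
\]
Equation~(\ref{chi}) gives $S(I+A_k\chi)=\bar S+\Pi J+f_2$, where
\[
f_2=J^<+(S-S_*)\Xi+S\big[(A_k-A_0)\chi-\Xi^<\big].
\]
Using also $A_k^*\bar SA(k)=\omega(k)$ and $\partial_t\chi=-A_0^*\Pi J$, we obtain
\[
(\partial_t+A_k^*SA_k)\phi=\bar\psi_k\,(f_1+A_k^*f_2)\,A(k),\qquad f_1=-\omega(k)\chi+(A_k-A_0)^*\Pi J .
\]

Let $E=\psi_k-\phi$. The term $f_1$ lies in the range of $\Pi$, where $|k+P|\ge\delta/2$. Consequently $\|\Pi E\|\lesssim\delta^{-z/2}\|A_kE\|$. Pair the equation for $E$ with $E$, and absorb $\|A_kE\|$ by means of (H2). This gives
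\[
\partial_t\|E\|^2\lesssim|k|^z|\bar\psi_k|^2\big(\delta^{-z}\|f_1\|^2+\|f_2\|^2\big).
\]
By Eqs.~(\ref{low}) and (\ref{chi}),
\[
\delta^{-z/2}\|f_1\|+\|f_2\|\lesssim|k|^z\delta^{-z}+|k|^\mu\delta^{-z/2}+\delta^\gamma+\|(S-S_*)\Xi\| .
\]
The first three terms are positive powers of $|k|$. So is the bound $\|\phi-\bar\psi_k\|\lesssim(|k|/\delta)^{z/2}$, which also controls the initial value of $E$. We integrate in time, using $|k|^z\int_s^\infty|\bar\psi_k|^2dt\lesssim1$ for the powers of $|k|$ and Eq.~(\ref{relax}) for the last term. This proves Eq.~(\ref{wave}).

\subsection{The space-time response}

Write $\tau=t-s>0$, with $t\le T$ and $T\ge1$ as before. We next show that
\begin{equation}\label{HS}
\hs{G(t,s)-\bar G(t,s)}^2\lesssim\tau^{-d/z}\min\big(1,\,T^{1-\gamma}/\tau\big).
\end{equation}
The first alternative follows from Eq.~(\ref{nash}). For the second we may thus assume $\tau\ge1$.

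Let $g=G^T\delta_0$, $\bar g=\bar G^T\delta_0$ and $e=g-\bar g$. Then
\[
\partial_se=A^*S^TAe+A^*(S-\bar S)^TA\bar g,\qquad\text{so}\qquad-\partial_s|e|_2^2\lesssim|A\bar g|_2^2 .
\]
Take $0<\zeta\le1/2$ and $s'\in[s,s+\zeta\tau]$. On this interval $|A\bar g|_2^2\lesssim\tau^{-1-d/z}$, whence
\[
|e(s)|_2^2\lesssim|e(s')|_2^2+\zeta\tau^{-d/z}.
\]
Split the Fourier integral for $e(s')$ at $|k|=K$, and use Eq.~(\ref{wave}) below $K$:
\[
\av{|e(s')|_2^2}\lesssim K^d\big(K^\gamma+K^zT^{1-\gamma}\big)+K^{-z}\av{|Ag(s')|_2^2+|A\bar g(s')|_2^2}.
\]
By Eqs.~(\ref{energy}) and (\ref{nash}), the mean of $\av{|Ag(s')|_2^2}$ over our interval is $\lesssim\zeta^{-1}\tau^{-1-d/z}$. Averaging over $s'$ and setting $K=M\tau^{-1/z}$ with $M\ge1$, we get
\[
\tau^{d/z}\av{|e(s)|_2^2}\lesssim M^{d+\gamma}\tau^{-\gamma/z}+M^{d+z}T^{1-\gamma}/\tau+\zeta^{-1}M^{-z}+\zeta .
\]
We may assume $\gamma\le z$, so that $\tau^{-\gamma/z}\le T^{1-\gamma/z}/\tau$. Choosing $\zeta=M^{-z/2}/2$, with $M$ a sufficiently small positive power of $T$, proves Eq.~(\ref{HS}).

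From now on $T=t$. With $t_1=(t+s)/2$,
\begin{equation}\label{split}
(G-\bar G)(t,s)=(G-\bar G)(t,t_1)\,G(t_1,s)+\bar G(t,t_1)\,(G-\bar G)(t_1,s).
\end{equation}
If $t-s\ge\varepsilon t$, then by Eq.~(\ref{HS}) the norms of the two factors in each term have a product $\lesssim t^{-d/z-\gamma}$. Equation~(\ref{CS}) now gives statement (i).

\subsection{The space-time correlation}

Let $\rho\ge0$ and $s\le(1-\varepsilon)t$. For $t'\in[0,s]$ put $X=G(t,t')$ and $Z=\av{G(s,t')}_{t'}$. The kernel $Z$ is a covariant contraction. Equation~(\ref{CO}) and the It\^o isometry give
\[
(C-\bar C)(x-y,t,s)=\int_0^sdt'\,\Big\langle\big[(X-\bar X)QZ^T+\bar XQ(Z-\bar Z)^T\big](x,y)\Big\rangle .
\]
Products containing the possibly unbounded $Q$ are understood as Fourier integrals. It suffices to bound the integrand by $t^{2\beta-1-\gamma}$.

By Eq.~(\ref{wave}), the second term is at most a constant times
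\[
\int_k|k|^{-2\rho}e^{-c\varepsilon t|k|^z}\big(|k|^\gamma+|k|^zt^{1-\gamma}\big)^{1/2},
\]
which has the required size.

In the first term, split $Q$ at $|k|=t^{-1/z}$. The low modes contribute at most
\[
\int_{|k|\le t^{-1/z}}Q(k)\,\|\psi_k(t,t')-\bar\psi_k(t,t')\| ,
\]
which is again controlled by Eq.~(\ref{wave}). The high part $Q_>$ is bounded, and $Q_>Z^T$ has operator norm $\lesssim t^{2\rho/z}$. Write $X-\bar X$ as in Eq.~(\ref{split}), absorb $Q_>Z^T$ into the right factor of each product, and apply Eq.~(\ref{CS}). The result is $\lesssim t^{2\rho/z-d/z-\gamma}=t^{2\beta-1-\gamma}$. This proves statement (ii).

\subsection{The height}

Let $f$ be as in (iii), and put $e(s)=[G(t,s)-\bar G(t,s)]^Tf$. Conditional averaging reduces second moments, so Eq.~(\ref{CO}) bounds the left side of (iii) by
\begin{equation}\label{var}
\int_0^t\av{|qe(s)|_2^2}\,ds .
\end{equation}
Since $G$ and $\bar G$ are contractions, $|e|_2^2\lesssim t^{-d/z}$. Since $|\hat f|\le1$, we also have $\av{|e|_2^2}\le\hs{G-\bar G}^2$. Use the first bound for $t-s\le t^{1-\gamma'}$ and Eq.~(\ref{HS}) otherwise, with $\gamma'>0$ small. Together with Eq.~(\ref{energy}), this yields
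\begin{equation}\label{two}
\int_0^t\av{|e|_2^2}\,ds\lesssim t^{1-d/z-\gamma},\qquad\int_0^t|Ae|_2^2\,ds\lesssim t^{-d/z}.
\end{equation}

If $\rho<0$, then $|q|\lesssim|A|^\vartheta$ with $\vartheta=-2\rho/z<1$. H\"older's inequality between the two bounds (\ref{two}) shows that (\ref{var}) is $\lesssim t^{1-\vartheta-d/z-\gamma}=t^{2\beta-\gamma}$.

If $\rho\ge0$, the modes $|k|>t^{-1/z}$ contribute at most a constant times $t^{2\rho/z}$ times the first bound in (\ref{two}). For the remaining modes, $|\hat f|\le1$ gives $\|\hat e(-k)\|\le\|\psi_k-\bar\psi_k\|$, and Eq.~(\ref{wave}) applies. Both contributions are $\lesssim t^{2\beta-\gamma}$, which proves (iii).

For (iv), take $f=\delta_0$ in (\ref{var}) and split at $|k|=\tau^{-1/z}$. Equations~(\ref{one}) and (\ref{wave}) control the low modes and Eq.~(\ref{HS}) the high ones. Since $0<2\beta<1$,
\[
\av{|h-\bar h|^2}\lesssim\int_0^t\tau^{2\beta-1}\min\big(1,\,t^{1-\gamma}/\tau\big)\,d\tau\lesssim t^{2\beta(1-\gamma)} .
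\]
This completes the proof of the theorem.

\section{Conclusions}

The scaling functions obtained from LSI for the linear EW and MH equations are exact asymptotic laws for a large class of nonlinear growth processes. This class contains every dynamical exponent and every dimension, and does not require detailed balance. The nonlinearity enters the limit only through the matrix $\bar S$ of Eq.~(\ref{Sbar}).

The result has limits. The exponent $\gamma$ is not optimized. For $\beta\le0$, equal-time fluctuations are controlled only after coarse-graining. Monotonicity is essential to the proof, so Kardar-Parisi-Zhang nonlinearities and uphill currents are excluded. Integer-valued models, such as the two Family models simulated in \cite{RBP}, are not covered either.

\appendix

\section{A fourth-moment bound}

We show that
\begin{equation}\label{L4}
\|\Gamma f\|_4\lesssim\|f\|_4 .
\end{equation}
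For $\lambda>0$, replace $i\sigma$ by $\lambda+i\sigma$ in $\Gamma$. The resulting symbol $\Gamma_\lambda$ is continuous. By (H1),
\[
|\partial_p^j(\sigma\partial_\sigma)^l\Gamma_\lambda|\lesssim|p|^{-|j|},\qquad l=0,1,
\]
uniformly in $\lambda$. Use a smooth partition of unity in $p$ to write $\Gamma_\lambda$ as a finite sum of pieces, each supported inside a period cell.

The Marcinkiewicz theorem \cite{Stein} states that a symbol $m(\xi)$ is an $L^4$ multiplier if $\xi^j\partial^jm$ is bounded for all $j\in\{0,1\}^{d+1}$. It applies to each piece. Periodizing such a piece gives an $L^4$ multiplier on $\mathbb Z^d\times\mathbb R$ \cite{Jod}. A continuous multiplier retains its bound when translations are replaced by a measure-preserving action of the same group \cite{CW}.

Thus Eq.~(\ref{L4}) holds for $\Gamma_\lambda$, uniformly in $\lambda$. As $\lambda\to0$, $\Gamma_\lambda f\to\Gamma f$ in mean square, and Fatou's lemma gives the claim.

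Now expand Eq.~(\ref{fix}):
\[
\Xi=\sum_{m\ge0}\Xi_m,\qquad\Xi_0=I,\qquad\Xi_{m+1}=\Gamma[B'(u)\Xi_m].
\]
We have $\|\Xi_m\|\lesssim\theta^m$ and $\|\Xi_m\|_4\le C_1^{m+1}$ for some constant $C_1$. Interpolation between these bounds, as in Meyers' argument \cite{Mey}, gives
\begin{equation}\label{meyers}
\|\Xi\|_l<\infty\qquad\text{for some }l>2 .
\end{equation}

\section{Locality of the steady state}

Here we prove Eq.~(\ref{low}). Let $\mathsf E_L$ be the average conditioned on the noise at the sites $|y|_\infty\le L$, at all times. For $0<\alpha<1/2$, define
\[
[f]_\alpha=\|f\|+\sup_{L\ge1}L^\alpha\|f-\mathsf E_Lf\| .
\]
We use repeatedly that $\mathsf E_Lf$ is the best mean-square approximation of $f$ by a function of this part of the noise.

{\it Locality controls long wavelengths.} Write $f-\av f=\sum_{j\ge0}f_j$, with $f_0=\mathsf E_1f-\av f$ and $f_j=\mathsf E_{2^j}f-\mathsf E_{2^{j-1}}f$. Then $\|f_j\|\lesssim2^{-j\alpha}[f]_\alpha$. The covariance of $f_j$ vanishes beyond distance $2^{j+1}$, so its spatial spectral density is $\lesssim2^{jd}\|f_j\|^2$. Since $\alpha<d/2$,
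\begin{equation}\label{spec}
\|f^<\|\lesssim[f]_\alpha\sum_j2^{-j\alpha}\min\big(1,(2^j\delta)^{d/2}\big)\lesssim\delta^\alpha[f]_\alpha .
\end{equation}
It therefore suffices to show that the four variables in Eq.~(\ref{low}) have a finite norm $[\cdot]_\alpha$ for some $\alpha>0$.

{\it The operator $\Gamma$ preserves locality.} Let $\Gamma^L$ be the convolution of $\Gamma(\cdot,\sigma)$ with the Fej\'er kernel of order $L$. It has norm at most one and spatial range at most $L$.

By (H1), $|\nabla_p\Gamma|\lesssim1/|p|$. Together with $|\Gamma|\le1$ this gives
\[
|\Gamma(p+v,\sigma)-\Gamma(p,\sigma)|\lesssim(|v|/|p|)^{1/2}.
\]
The Fej\'er average of $|v|^{1/2}$ is $\lesssim L^{-1/2}$, so $|\Gamma-\Gamma^L|\lesssim\min(1,(L|p|)^{-1/2})$. For centered $f$, Eq.~(\ref{spec}) and a dyadic sum in $|p|$ then give $\|(\Gamma-\Gamma^L)f\|\lesssim L^{-\alpha}[f]_\alpha$.

The variable $\Gamma^L\mathsf E_Lf$ depends only on the sites $|y|_\infty\le2L$, and it approximates $\Gamma f$ with an error $\lesssim L^{-\alpha}[f]_\alpha$. Since $\Gamma$ annihilates constants, we conclude for all $f$ that
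\begin{equation}\label{Gloc}
[\Gamma f]_\alpha\lesssim[f]_\alpha .
\end{equation}

{\it The Gaussian field is local.} Let $\mathcal K(y,t)$ be the kernel defining $u_0$, with symbol $\hat{\mathcal K}(p,t)=A(p)e^{t|A(p)|^2}q(p)$ for $t<0$. Regard it as a function of $p$ with values in $L^2(dt)$. Its norm is $\lesssim|p|^{-\rho}$, and that of its gradient is $\lesssim|p|^{-\rho-1}$. Parseval's identity, followed by a split at $|p|=2|v|$, gives
\[
\sum_y|e^{iv\cdot y}-1|^2\int|\mathcal K(y,t)|^2dt\lesssim\int_{|p|\le3|v|}|p|^{-2\rho}+|v|^2\int_{|p|>2|v|}|p|^{-2\rho-2}\lesssim|v|^{2\alpha}
\]
for $\alpha<\min(1/2,d/2-\rho)$. Average over $|v|_\infty\le1/L$. For $|y|_\infty>L$ the mean of $|e^{iv\cdot y}-1|^2$ is bounded below, so $\|u_0-\mathsf E_Lu_0\|\lesssim L^{-\alpha}$.

{\it Iteration.} Suppose that $f=\sum_mf_m$, with $\|f_m\|\lesssim\theta^m$ and $[f_m]_\alpha\le C_2^{m+1}$ for some constant $C_2$. Then
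\begin{equation}\label{sum}
\|f-\mathsf E_Lf\|\lesssim\sum_m\min\big(\theta^m,C_2^mL^{-\alpha}\big)\lesssim L^{-\alpha'}
\end{equation}
for some $\alpha'>0$.

Any Lipschitz function $\Phi$ satisfies $[\Phi(f)]_\alpha\lesssim1+[f]_\alpha$, as one sees by comparing with $\Phi(\mathsf E_Lf)$. By Eq.~(\ref{Gloc}), the Picard iterates $u_{m+1}=u_0+\Gamma B(u_m)$ thus have norms $[u_m]_\alpha$ that grow at most exponentially. Their increments have mean-square norm $\lesssim\theta^m$. Equation~(\ref{sum}) shows that $u$ has a finite norm $[\cdot]_{\alpha'}$, and so do $F(u)$ and $B'=B'(u)$.

Since $B'$ is bounded, $\|B'-\mathsf E_LB'\|_4\lesssim L^{-\alpha'/2}$. Moreover,
\[
\|B'f-(\mathsf E_LB')(\mathsf E_Lf)\|\le\|B'-\mathsf E_LB'\|_4\,\|f\|_4+\theta\,\|f-\mathsf E_Lf\| .
\]
Hence $[B'f]_{\alpha'/2}\lesssim[f]_{\alpha'/2}+\|f\|_4$. By Eq.~(\ref{Gloc}) and Appendix A, the norms $[\Xi_m]_{\alpha'/2}$ and $[B'\Xi_m]_{\alpha'/2}$ grow at most exponentially. Equation~(\ref{sum}) therefore applies to $\Xi$ and $B'\Xi$, and so to $J=\Xi-B'\Xi$. This proves Eq.~(\ref{low}).

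\section{Approach to the steady state}

Here we prove Eq.~(\ref{relax}). Define the short-wavelength part of the stationary height by
\[
H(t)=\int_{-\infty}^te^{-(t-t')A^*A}\,\Pi q\,dW(t')+(i\Sigma+A^*A)^{-1}A^*\Pi B(u(t)).
\]
By Eq.~(\ref{fix}),
\[
AH=\Pi u,\qquad\partial_tH=-A^*\Pi F(u)+\Pi\eta,\qquad\|H\|\lesssim\delta^{-z/2}.
\]
The remaining part of the noise accumulates to $H_1(t)=\int_0^t(1-\Pi)q\,dW$, and $\|AH_1(t)\|^2\lesssim t\,\delta^{z+d-2\rho}$.

Put $w=h-H-H_1$ and $v=Ah-u$. The noise cancels in $w$, and since $\av u=0$,
\[
\partial_tw=-A^*\big[F(Ah)-F(u)+F(u)^<\big],\qquad Aw=v+u^<-AH_1 .
\]
Hypothesis (H2) and Eq.~(\ref{low}) give, for $t\le T$,
\[
\partial_t\|w\|^2+c_-\|v\|^2\lesssim\delta^{2\gamma}+T\delta^{z+d-2\rho}.
\]
Integrating from $w(0)=-H(0)$, we obtain
\[
\frac1T\int_0^T\|v\|^2dt\lesssim\frac{\delta^{-z}}T+\delta^{2\gamma}+T\delta^{z+d-2\rho}.
\]
With $\delta=T^{-1/(z+d/2-\rho)}$, the first and last terms both equal $\delta^{d/2-\rho}$. The right side is therefore bounded by a negative power of $T$.

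Finally, take $l$ from Eq.~(\ref{meyers}) and define $l'$ by $1/l+1/l'=1/2$. Since $F'$ is bounded and Lipschitz continuous,
\[
\|(S-S_*)\Xi\|\le\|S-S_*\|_{l'}\|\Xi\|_l\lesssim\|v\|^{2/l'} .
\]
Jensen's inequality in time now yields Eq.~(\ref{relax}).

\end{document}
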